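\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\sH}{\mathsf H}
\newcommand{\m}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Exp}{\operatorname{Exp}}

\begin{document}

\title[Stability of morphisms from proper Lie groupoids]{Stability and unobstructedness of morphisms from proper Lie groupoids}
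\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a morphism from a proper Lie groupoid to an arbitrary Lie groupoid is stable if and only if its first deformation cohomology vanishes, and if and only if all its local deformations are trivial. We also determine which morphisms are stable under $C^0$-small perturbations. The proofs rest on a chart that identifies nearby morphisms with small deformation cocycles. It shows that deformations are unobstructed, and that the morphisms from a compact Lie groupoid to any Lie groupoid form a Fr\'echet manifold. In particular this space is locally path-connected, which answers a question of C\'ardenas. Examples show that these statements fail without properness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A geometric structure can be rigid in three senses. Its deformation cohomology may vanish, every smooth family through it may be trivial, or every nearby structure may be isomorphic to it. Comparing these properties is a classical problem, treated by Weil \cite{We} for homomorphisms of finitely generated groups and by Mather \cite{Ma} for smooth maps. We solve it for morphisms $\Phi:\cH\to\G$ of Lie groupoids with proper domain, taken up to natural isomorphism.

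The deformation theory of such morphisms was developed by C\'ardenas \cite{C}, using a cohomology $H^\bullet_{def}(\Phi)$ that first appeared in \cite{CMS}. His stability theorem \cite[Theorem 1.1]{C} says that all deformations of $\Phi$ are trivial when $\cH$ is proper and $\G$ is \emph{transitive}. That theorem concerns smooth families only. To draw a conclusion about nearby morphisms one needs the space $\Mor(\cH,\G)$ of morphisms to be locally path-connected, and this question is left open in \cite[Introduction]{C}.

Our main result removes every hypothesis on the target, includes nearby morphisms, and gives a necessary and sufficient condition. The groupoid $\G$ need not be regular, proper or Hausdorff.

\begin{theorem}\label{A}
Let $\Phi:\cH\to\G$ be a morphism of Lie groupoids, with $\cH$ proper. The following are equivalent:
\begin{enumerate}
\item[(a)] $H^1_{def}(\Phi)=0$;
\item[(b)] every local deformation of $\Phi$ is trivial;
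\item[(c)] $\Phi$ is stable.
\end{enumerate}
\end{theorem}

For compact $\cH$, condition (b) says that all deformations in the sense of \cite{C} are trivial. Condition (c) then says that $\Phi$ gives an isolated point of the moduli space of morphisms, for the $C^\infty$ topology. The definitions for non-compact $\cH$ are in Section \ref{S2}.

The theorem is false for the $C^k$ topology, for every finite $k$ (Example \ref{ex:k}). For the $C^0$ topology, which is the one proposed in \cite{C}, the exact answer is as follows.

\begin{theorem}\label{B}
Let $(\Phi,\phi):(\cH\tto N)\to(\G\tto M)$ be a morphism, with $\cH$ proper. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Phi$ is $C^0$-stable;
\item[(b)] $H^1_{def}(\Phi)=0$, and $\phi$ sends each connected component of $N$ into one orbit of $\G$;
\item[(c)] $H^1_{def}(\Phi)=0$, and the dimension of the orbit through $\phi(x)$ is locally constant in $x$.
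\end{enumerate}
These conditions hold for every $\Phi$ when $\G$ is transitive.
\end{theorem}

In Section \ref{S3} we construct the chart on which both theorems depend. It also settles the question of local path-connectedness.

\begin{theorem}\label{Cthm}
Let $\G$ be any Lie groupoid.
\begin{enumerate}
\item If $\cH$ is proper, every deformation $1$-cocycle of a morphism $\Phi:\cH\to\G$ is the initial velocity of a local deformation of $\Phi$.
\item If $\cH$ is compact, $\Mor(\cH,\G)$ is a Fr\'echet manifold (Hausdorff if $\G$ is), modelled at $\Phi$ on the space $Z^1_{def}(\Phi)$ of cocycles. It is locally contractible in the $C^k$ topology for each $0\le k\le\infty$.
\end{enumerate}
\end{theorem}

In Section \ref{S4} we show that $H^1_{def}(\Phi)$ is locally a finitely generated module over the invariant functions. Nakayama's lemma then replaces the transitivity of $\G$, and produces the smooth transgressions required by the Moser argument of \cite{C}. Theorems \ref{A} and \ref{B} are proved in Section \ref{S5}. In Section \ref{S6} we show that without properness neither of (a) and (c) in Theorem \ref{A} implies the other, even for compactly generated $\cH$. We also show that local path-connectedness can fail when $\cH$ is not compact.

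Several special cases were known. Nearby homomorphisms from a compact Lie group to a Lie group are conjugate; see \cite{LW}, and \cite{CaS} for families. Smooth structures on spaces of maps were obtained between orbifolds by Chen \cite{Ch} and recently by Sugimoto \cite{Su}, and from a compact manifold to any differentiable stack by Roberts and Vozzo \cite{RV}. Parasporo's theorem on homotopy fixed loci \cite{Pa} covers a compact group as domain and a proper groupoid as target. These works construct whole mapping stacks, which we do not attempt.

Our chart combines Kuranishi's change of variable \cite{Ku} with averaging. It is close in spirit to the iterations of Grove, Karcher and Ruh \cite{GKR}, of Zung \cite{Z}, and especially to Trentinaglia's mean ratios \cite{Tr}. The use of jets and Nakayama's lemma is borrowed from singularity theory \cite{Ma,Po}.

\section{Background: deformation cohomology and proper groupoids}\label{S2}

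In this section we fix notation, define stability, and state the results that we use from the literature. Manifolds are second countable and of constant dimension. They are Hausdorff, except possibly for the arrow space of $\G$ and spaces built from it. Until Section \ref{S6}, $\cH\tto N$ is proper: it is Hausdorff and $(t,s)$ is a proper map. Its orbit space is then locally compact and Hausdorff, and $\pi:N\to N/\cH$ is open. For $U\subset N$ we write $\cH_U=s^{-1}(U)\cap t^{-1}(U)$ and $\Phi_U=\Phi|_{\cH_U}$.

\subsection{Cochains}
Let $A$ be the Lie algebroid of $\G\tto M$, with anchor $\rho$. The groupoid $\G$ acts on the normal spaces $\nu_m=T_mM/\rho(A_m)$ by $\gamma\cdot[ds\,\xi]=[dt\,\xi]$, for $\xi\in T_\gamma\G$. We write $\bullet$ for the product of the tangent groupoid $T\G\tto TM$. This product and the inversion are fibrewise linear.

Put $E=\Phi^*T\G$ and $C^0_{def}(\Phi)=\Gamma(\phi^*A)$. The space $C^1_{def}(\Phi)$ consists of the sections $u$ of $E$ with $ds\,u(h)=s_u(s(h))$ for some $s_u\in\Gamma(\phi^*TM)$. The differentials are
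\[
\delta a(h)=a(t(h))\bullet0_{\Phi(h)}\bullet a(s(h))^{-1},\qquad
\delta u(g,h)=u(g)-u(gh)\bullet u(h)^{-1}.
\]
We have $s_{\delta a}=\rho a$, and a cocycle $X$ satisfies $dt\,X(h)=s_X(t(h))$.

A \emph{gauge map} over $\phi$ is a smooth map $\tau:N\to\G$ with $s\circ\tau=\phi$. The morphism $(\tau\cdot\Phi)(h)=\tau(t(h))\Phi(h)\tau(s(h))^{-1}$ is said to be \emph{equivalent} to $\Phi$. The vanishing of $H^1_{def}$ is invariant under equivalence (compare \cite[Theorem 1.2]{C}). Indeed, let $X$ be a cocycle for $\Phi$, and choose $\xi\in\Gamma(\tau^*T\G)$ with $ds\,\xi=s_X$. Then $\xi(t(h))\bullet X(h)\bullet\xi(s(h))^{-1}$ is a cocycle for $\tau\cdot\Phi$. If it equals $\delta a$, then $X=\delta(\xi^{-1}\bullet a\bullet0_\tau)$.

\subsection{Deformations and stability}

\begin{definition}
Let $W\subset N\times\R$ be an open set meeting each line $\{x\}\times\R$ in an interval that contains $0$. A \textbf{local deformation} of $\Phi$ is a morphism $\tilde\Phi:(\cH\times\R)_W\to\G$, $(h,\e)\mapsto\Phi_\e(h)$, with $\Phi_0=\Phi$. It is \textbf{trivial over $W$} if $\Phi_\e=\tau_\e\cdot\Phi$ for a smooth map $\tau:W\to\G$ with $\tau_0(x)=1_{\phi(x)}$. It is \textbf{trivial} if this holds after shrinking $W$.
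\end{definition}

The deformations of \cite{C} are those with $W=N\times I$. If $N$ is compact, every $W$ contains such a product. Example \ref{ex:local} shows why general $W$ are needed otherwise.

A \emph{core} is an open set $U\subset N$ that meets every orbit and for which $\pi|_{\overline U}$ is proper. To obtain one, take a union of relatively compact open sets whose images form a locally finite cover of $N/\cH$. The inclusion $\cH_U\to\cH$ is a Morita map, so morphisms $\cH_U\to\G$ represent generalized morphisms from $\cH$ to $\G$.

\begin{definition}\label{def:stable}
Let $0\le k\le\infty$. The morphism $\Phi$ is \textbf{$C^k$-stable} if there are a core $U$ and an open set $\cO\subset J^k(\cH,\G)$ containing the $k$-jets of $\Phi$, such that every morphism $\cH_U\to\G$ whose $k$-jets lie in $\cO$ is equivalent to $\Phi_U$. \textbf{Stable} means $C^\infty$-stable.
\end{definition}

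\begin{remark}
For $k=0,\infty$ our proofs show that if one core works, then every core does. For compact $\cH$ we may therefore take $U=N$.

If $\Psi$ is defined on all of $\cH$ and $\Psi_U=\tau\cdot\Phi_U$, then $\Psi$ is equivalent to $\Phi$: extend $\tau$ by $\tau(t(h))=\Psi(h)\tau(s(h))\Phi(h)^{-1}$ for $s(h)\in U$. When $N/\cH$ is compact, $\cH_U$ is relatively compact. In that case the class of a $C^k$-stable morphism is a neighbourhood of it in the weak (compact-open) $C^k$ topology.
\end{remark}

\subsection{Averaging}
Let $U$ be a core. Multiply a left Haar system by a cut-off function supported in $U$, as in \cite[Section 2.1]{Cr}. This gives a smooth family of probability densities $\mu^x$ on the fibres $t^{-1}(x)$ with
\[
\int f(gh)\,d\mu^{s(g)}(h)=\int f(h)\,d\mu^{t(g)}(h).
\]
They are supported in $s^{-1}(S)$, where $S\subset U$ is closed in $N$. In particular $t:s^{-1}(S)\to N$ is proper.

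Call an open set $D\subset N$ \emph{adapted} if $S\cap\pi^{-1}\pi(D)\subset D$, so that $\mu$ restricts to $\cH_D$. If $B\subset N/\cH$ is open and relatively compact, then $U\cap\pi^{-1}(B)$ is adapted and relatively compact. Also, $N$ is an increasing union of relatively compact adapted sets $N_n\cap\pi^{-1}(B_n)$. Here $B_n$ and $N_n$ are exhaustions by relatively compact open sets, with $N_n\supset S\cap\pi^{-1}(\overline{B_n})$.

The next lemma is the degree one part of the vanishing theorems in \cite{CMS,C}.

\begin{lemma}\label{avg}
\begin{enumerate}
\item If $u\in C^1_{def}(\Phi)$, then
\[
\Pi u(g)=\int u(gk)\bullet u(k)^{-1}\,d\mu^{s(g)}(k)
\]
defines a cocycle.
\item A cocycle $X$ with $s_X\in\rho\,\Gamma(\phi^*A)$ is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The vector $ds\,\Pi u(g)=\int dt\,u(k)\,d\mu^{s(g)}(k)$ depends only on $s(g)$. By linearity and left invariance,
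\[
\Pi u(gh)\bullet\Pi u(h)^{-1}=\int u(ghk)\bullet u(hk)^{-1}\,d\mu^{s(h)}(k)=\Pi u(g).
\]

(2) After subtracting a coboundary we have $s_X=0$. Then $X(h)=c(h)\bullet0_{\Phi(h)}$ with $c(h)\in A_{\phi(t(h))}$, and the cocycle identity reads $X(g)=c(gh)\bullet0_{\Phi(g)}\bullet c(h)^{-1}$. Integration in $h$ gives $X=\delta\bar c$, where $\bar c(x)=\int c\,d\mu^x$.
\end{proof}

\subsection{Three known results}\label{known}

\emph{Linearization} \cite{Z,CS}. Let $O$ be the orbit of $x\in N$, with normal bundle $\mathcal N$. The restriction of $\cH$ to some neighbourhood of $O$ is isomorphic to the restriction of $\cH_O\ltimes\mathcal N$ to a neighbourhood of the zero section, by an isomorphism that is the identity on $\cH_O$. In particular $x$ lies on arbitrarily small \emph{slices}. These are transversals $V$ with $\cH_V\cong K\ltimes V$, where $K$ is the compact isotropy group of $x$, and $V$ is a ball centred at $x=0$ in an orthogonal representation of $K$.

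\emph{Morita invariance} (\cite{dHO}, applied as in \cite[Proposition 12.1]{C}). Pull-back along a Morita map $F$ is an isomorphism $H^\bullet_{def}(\Phi)\to H^\bullet_{def}(\Phi\circ F)$. We apply this to the inclusion $\cH_V\to\cH_{\pi^{-1}\pi(V)}$.

\emph{Equivariant germs} (Malgrange and Po\'enaru \cite{Po}; see \cite[Chapter XII, \S5]{GSS}). Given two finite-dimensional representations of a compact Lie group, finitely many equivariant polynomial maps generate the module of germs at $0$ of smooth equivariant maps, over the ring of germs of smooth invariant functions.

\section{Local structure of the space of morphisms}\label{S3}

In this section we find a change of variable that turns the morphism equation into the cocycle equation. We fix $\Phi$, a system $\mu$ as above, and a complete Riemannian metric on $M$.

\subsection{Division in coordinates}

\begin{lemma}\label{tube}
There are a Hausdorff open neighbourhood $\cT\subset\cH\times\G$ of the graph of $\Phi$ and a diffeomorphism $\ell$, over $\cH$, from $\cT$ onto a neighbourhood of the zero section of $E$, such that
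\[
\ell(h,\Phi(h))=0,\qquad \partial_\gamma\ell(h,\gamma)|_{\gamma=\Phi(h)}=\mathrm{id},\qquad ds\,\ell(h,\gamma)=\exp^{-1}_{\phi(s(h))}s(\gamma).
\]
\end{lemma}

\begin{proof}
Take a locally finite partition of unity $\chi_i$ on $\cH$, and charts $(G_i,y_i)$ of $\G$ with $\Phi(\operatorname{supp}\chi_i)\subset G_i$. Let $\cT$ be the set of pairs $(h,\gamma)$ such that $s(\gamma)$ is within the injectivity radius at $\phi(s(h))$, and $\gamma\in G_i$ whenever $h\in\operatorname{supp}\chi_i$. This set is open. It is Hausdorff, because two of its points over the same $h$ lie in a common $\cH\times G_i$. We can therefore choose linear right inverses $\sigma_{h,\gamma}$ of $ds_\gamma$ that depend smoothly on $(h,\gamma)\in\cT$. Write $\sigma_h=\sigma_{h,\Phi(h)}$ and put
\begin{align*}
\ell'(h,\gamma)&=\sum_i\chi_i(h)\,(dy_i)_{\Phi(h)}^{-1}\big(y_i(\gamma)-y_i(\Phi(h))\big),\\
\ell(h,\gamma)&=\ell'(h,\gamma)+\sigma_h\big(\exp^{-1}_{\phi(s(h))}s(\gamma)-ds\,\ell'(h,\gamma)\big).
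\end{align*}
The three identities hold, since the last term vanishes to second order on the graph. Now shrink $\cT$, using the inverse function theorem.
\end{proof}

Write the inverse of $\ell$ as $v\mapsto(h,e(v))$, for $v\in E_h$. Then $s(e(v))=\exp(ds\,v)$. Every morphism with graph in $\cT$ is $e(u)$ for a unique $u\in C^1_{def}(\Phi)$.

Give $E$ a metric for which each $\sigma_h$ is isometric, and give $E_{gh}\times E_h$ the maximum of the two norms. For $(v,w)\in E_{gh}\times E_h$ put
\[
v'=v+\sigma_{gh}(ds\,w-ds\,v),\qquad L(v,w)=v'\bullet w^{-1}\in E_g .
\]
The map $L$ is linear, and $v'=v$ when $ds\,v=ds\,w$.

\begin{lemma}\label{q}
There are maps $q=q_{g,h}:E_{gh}\times E_h\to E_g$, smooth in all variables, such that:
\begin{enumerate}
\item $q$ vanishes to second order at $0$ and is $\frac12$-Lipschitz;
\item $ds\,q_{g,h}(v,w)$ depends only on $h$ and $w$;
\item $e(v')e(w)^{-1}=e\big((L+q)(v,w)\big)$ on a neighbourhood of the zero section.
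\end{enumerate}
\end{lemma}

\begin{proof}
Near the zero section we can write
\[
\ell\big(g,e(v')e(w)^{-1}\big)-L(v,w)=\sigma_g\,r_h(w)+r'_{g,h}(v,w),
\]
where $r_h(w)=\exp^{-1}_{\phi(t(h))}t(e(w))-dt\,w$ and $r'$ takes values in $\ker ds$. Both $r$ and $r'$ vanish to second order. Multiply each by a fibrewise bump function, whose radius $\varrho$ is a positive smooth function of $h$ for $r$, and of $(g,h)$ for $r'$. The fibre derivatives of the products are $O(\varrho)$, locally uniformly on the base. For small enough radii both products are globally defined and $\frac14$-Lipschitz. Substituting them for $r$ and $r'$ on the right-hand side defines $q$.
\end{proof}

\subsection{The change of variable}
Let $D$ be adapted. For a section $u$ of $E$ over $\cH_D$, let $\|u\|_D\in[0,\infty]$ be its supremum norm, and define
\[
Q(u)(g)=\int q\big(u(gh),u(h)\big)\,d\mu^{s(g)}(h),\qquad \kappa(u)=u-Q(u).
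\]
By Lemma \ref{q}(2), $Q(u)$ is a $1$-cochain for every smooth $u$. So $u$ is a $1$-cochain if and only if $\kappa(u)$ is.

\begin{proposition}\label{kappa}
The map $\kappa$ is a bijection of the smooth sections of $E$ over $\cH_D$, compatible with restriction to smaller adapted sets. Both $\kappa$ and $\kappa^{-1}$ preserve smooth families and are continuous in every weak $C^k$ topology. Moreover $\|\kappa^{\pm1}(X)\|_D\le2\|X\|_D$, and $\kappa^{-1}(X)$ vanishes over each orbit over which $X$ vanishes.
\end{proposition}

\begin{proof}
The claims about $\kappa$ itself follow from its formula. Given $X$, put $u_0=0$ and $u_{n+1}=X+Q(u_n)$. For a compact set $C\subset D$, the set $C'=C\cup(S\cap\pi^{-1}\pi(C))$ is a compact subset of $D$. The values of $Q(u)$ on the compact set $\cH_{C'}$ depend only on the values of $u$ there, and $Q$ is a $\frac12$-contraction for the supremum norm on that set. Hence $u_n$ converges locally uniformly to the unique continuous solution of $u=X+Q(u)$. The bound and the vanishing statement hold for each $u_n$, so they hold for $u$.

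To prove regularity, we write the equation for $u(g)$ in a fixed Banach space, with $g$ as a parameter. Fix $g_0\in\cH_D$. Cover the compact set $t^{-1}(s(g_0))\cap s^{-1}(S)$ by finitely many submersion charts for $t$, and take a subordinate partition of unity. Since $t$ is proper on $s^{-1}(S)$, we obtain a ball $\Omega$ around $g_0$, a finite disjoint union $Y$ of closed cubes, and smooth maps
\[
p:\Omega\times Y\to\cH_D,\qquad \omega:\Omega\times Y\to[0,\infty),
\]
such that $t(p(g,c))=s(g)$ and $p(g,\cdot)$ pushes $\omega(g,c)\,dc$ forward to $\mu^{s(g)}$. Add to $Y$ two isolated points $0,1$ of weight zero, with $p(g,0)=g^{-1}$ and $p(g,1)=1_{s(g)}$.

Put $\gamma_{ab}(g)=p(g,a)^{-1}p(g,b)$. Then $\gamma_{ab}\gamma_{bc}=\gamma_{ac}$ and $\gamma_{01}(g)=g$. By left invariance, the function $\xi(a,b)=u(\gamma_{ab}(g))$ satisfies
\[
\xi(a,b)=X(\gamma_{ab}(g))+\int_Yq_{\gamma_{ab}(g),\gamma_{bc}(g)}\big(\xi(a,c),\xi(b,c)\big)\,\omega(g,c)\,dc .
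\]
Trivialize $\gamma^*E$ isometrically over $\Omega\times Y^2$, whose components are contractible. The equation becomes $\xi=X^\sharp(g)+T(g,\xi)$ in the Banach space $\mathfrak B=C^0(Y^2,\R^{\dim\G})$.

The map $T:\Omega\times\mathfrak B\to\mathfrak B$ is substitution into a smooth function followed by integration, so it is smooth. Also $\|\partial_\xi T\|\le\frac12$. By the implicit function theorem, the unique solution $\Sigma(g,\beta)$ of $\xi=\beta+T(g,\xi)$ is smooth on $\Omega\times\mathfrak B$. We have
\[
u(g)=\Sigma\big(g,X^\sharp(g)\big)(0,1).
\]
The map $X^\sharp:\Omega\to\mathfrak B$ is smooth, jointly with any parameters on which $X$ depends smoothly. The assignment $X\mapsto X^\sharp$ is continuous for the weak $C^k$ topologies. The remaining claims follow.
\end{proof}

\begin{theorem}\label{chart}
Let $D$ be adapted and relatively compact. There is $\eta_D>0$ with the following property. If $u\in C^1_{def}(\Phi_D)$ and $\|u\|_D<\eta_D$, then $e(u):\cH_D\to\G$ is defined, and it is a morphism if and only if $\kappa(u)$ is a cocycle.
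\end{theorem}

\begin{proof}
Consider the defect
\[
\Delta(g,h)=(L+q)\big(u(gh),u(h)\big)-u(g).
\]
Since $\cH_D$ is relatively compact, its supremum norm $\|\Delta\|$ is at most a constant times $\|u\|_D$. We can therefore choose $\eta_D$ so that $\Psi=e(u)$ is defined and Lemma \ref{q}(3) applies to all pairs of vectors below. Then
\begin{equation}\label{defect}
e\big(u(g)+\Delta(g,h)\big)=\Psi(gh)\Psi(h)^{-1},
\end{equation}
so $\Psi$ is a morphism exactly when $\Delta=0$. The average $\bar\Delta(g)=\int\Delta(g,h)\,d\mu^{s(g)}(h)$ equals $\Pi u(g)-\kappa(u)(g)$. By Lemma \ref{avg}, $\delta\bar\Delta=-\delta\kappa(u)$. In particular $\kappa(u)$ is a cocycle if $\Delta=0$.

For the converse, apply \eqref{defect} to the identity
\[
\big(\Psi(ghk)\Psi(k)^{-1}\big)\big(\Psi(hk)\Psi(k)^{-1}\big)^{-1}=\Psi(ghk)\Psi(hk)^{-1}.
\]
The two arrows in parentheses have the same source, so their coordinates have the same image under $ds$. We obtain
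\[
(L+q)\big(u(gh)+\Delta(gh,k),\,u(h)+\Delta(h,k)\big)=u(g)+\Delta(g,hk).
\]
Subtract $(L+q)(u(gh),u(h))=u(g)+\Delta(g,h)$ and use the Lipschitz bound on $q$. This gives
\[
\big|\Delta(g,hk)-L\big(\Delta(gh,k),\Delta(h,k)\big)-\Delta(g,h)\big|\le\tfrac12\|\Delta\|.
\]
Integrating in $k$ against $\mu^{s(h)}$ yields
\[
|\delta\bar\Delta(g,h)-\Delta(g,h)|\le\tfrac12\|\Delta\|.
\]
If $\kappa(u)$ is a cocycle, then $\delta\bar\Delta=0$. Hence $\|\Delta\|\le\frac12\|\Delta\|$, and $\Delta=0$.
\end{proof}

Thus $\Exp X:=e(\kappa^{-1}X)$ is a morphism $\cH_D\to\G$ for every cocycle $X$ with $\|X\|_D<\eta_D/2$.

\begin{proof}[Proof of Theorem \ref{Cthm}]
(1) Let $X$ be a cocycle, and let $D_n$ be an increasing exhaustion of $N$ by relatively compact adapted sets. Choose $\e_n>0$ with $\e_n\|X\|_{D_n}<\eta_{D_n}/2$. Then $\Phi_\e=\Exp(\e X)$ is a local deformation on $W=\bigcup_nD_n\times(-\e_n,\e_n)$. The family $u_\e=\kappa^{-1}(\e X)$ satisfies $u_\e=\e X+Q(u_\e)$ and $u_0=0$. Since $q$ vanishes to second order, the initial velocity is $X$.

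(2) Take $D=N$. The morphisms $e(u)$ with $\|u\|_N<\eta_N$ and $\|\kappa(u)\|_N<\eta_N/2$ form a $C^0$-open neighbourhood of $\Phi$ in $\Mor(\cH,\G)$. By Theorem \ref{chart}, $\Exp$ is a bijection onto this neighbourhood from the convex set
\[
\{X\in Z^1_{def}(\Phi):\|X\|_N<\eta_N/2\}.
\]
By Proposition \ref{kappa} it is a homeomorphism for every $C^k$ topology, which gives local contractibility. The transitions between such charts preserve smooth families. They are therefore smooth, because a map between open subsets of Fr\'echet spaces that preserves smooth curves is smooth \cite{KM}.
\end{proof}

\section{The first cohomology and triviality of deformations}\label{S4}

In this section we localize $H^1_{def}(\Phi)$ on the orbit space, and we use the result to trivialize deformations.

Invariant functions on $N$ act on cochains by multiplication and commute with $\delta$. For $b\in N/\cH$, let $R_b$ be the local ring of germs at $b$ of smooth invariant functions, with maximal ideal $\m$. The \emph{stalk} at $b$ is the $R_b$-module
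\[
\sH_b(\Phi)=\varinjlim_{B\ni b}H^1_{def}(\Phi_{\pi^{-1}(B)}).
\]
Averaging provides invariant partitions of unity. Hence a cocycle is exact if its class vanishes in every stalk. Also, each element of a stalk is represented by a global cocycle supported over a compact subset of $N/\cH$. In particular $H^1_{def}(\Phi)=0$ if and only if all stalks vanish. By Morita invariance, stalks can be computed on slices.

Fix a slice $V$ through $x$, with $\cH_V=K\ltimes V$, and let $b=\pi(x)$. The group $K$ acts on $\nu=\nu_{\phi(x)}$ through $\Phi$. Let $\cE$ be the $R_b$-module of germs at $x$ of smooth equivariant maps $V\to\nu$.

\begin{proposition}\label{stalk}
There is a surjective $R_b$-linear map $\theta:\cE\to\sH_b(\Phi)$. In particular $\sH_b(\Phi)$ is finitely generated. Moreover:
\begin{enumerate}
\item There is an integer $d$ such that $[X]\in\m\sH_b(\Phi)$ whenever $X$ is a cocycle on $\cH_V$ and $s_X-\rho a$ has zero $d$-jet at $x$ for some section $a$ of $\phi^*A|_V$.
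\item If the rank of $\rho_{\phi(y)}$ is constant for $y$ near $x$, then $\theta$ is bijective.
\end{enumerate}
\end{proposition}

\begin{proof}
We work on $K\ltimes V$, with $\mu$ given by the Haar measure of $K$. An arrow $h$ acts on $\nu$ through its component in $K$. Choose a bundle map $j:V\times\nu\to\phi^*TM$ such that $j_x$ splits the projection onto $\nu$. For $w\in\nu$ define
\begin{align*}
\iota_yw&=\int dt\,\sigma_h\,j_{s(h)}(h^{-1}w)\,d\mu^y(h)\ \in T_{\phi(y)}M,\\
\Lambda_gw&=\int\sigma_{gh}\,j_{s(h)}(h^{-1}w)\bullet\big(\sigma_h\,j_{s(h)}(h^{-1}w)\big)^{-1}d\mu^{s(g)}(h)\ \in E_g.
\end{align*}
Then $ds\,\Lambda_gw=\iota_{s(g)}w$, and left invariance gives $dt\,\Lambda_gw=\iota_{t(g)}(gw)$. By the definition of the normal action, $\iota_xw$ projects to $w$. After shrinking $V$, the bundle map
\[
\iota+\rho:(V\times\nu)\oplus\phi^*A\to\phi^*TM
\]
is therefore onto, and has a smooth right inverse.

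For equivariant $f:V\to\nu$ put $X_f(g)=\Lambda_gf(s(g))$. Since $h^{-1}f(t(h))=f(s(h))$, this is the image under $\Pi$ of the cochain $h\mapsto\sigma_h\,(jf)(s(h))$. So $X_f$ is a cocycle, with $s_{X_f}=\iota f$. Set $\theta(f)=[X_f]$.

Let $X$ be any cocycle over a ball around $x$. Using the right inverse, write $s_X=\iota f+\rho a$, where $f$ is smooth but perhaps not equivariant. We claim that
\begin{equation}\label{fbar}
[X]=\theta(\bar f),\qquad\text{where }\bar f(y)=\int hf(s(h))\,d\mu^y(h).
\end{equation}
We may subtract $\delta a$ and assume $a=0$. Then $X(h)-\Lambda_hf(s(h))$ lies in $\ker ds$, so it equals $c(h)\bullet0_{\Phi(h)}$ with $c(h)\in A_{\phi(t(h))}$ smooth in $h$. Applying $dt$ gives
\[
s_X(t(h))-\iota_{t(h)}\big(hf(s(h))\big)=\rho\,c(h).
\]
Integration over the $t$-fibres gives $s_X-\iota\bar f=\rho\bar c$. By Lemma \ref{avg}(2), $X-X_{\bar f}$ is exact. This proves \eqref{fbar}, and so $\theta$ is onto.

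(1) Choose homogeneous polynomial generators $p_i$ of $\cE$, and let $d$ bound their degrees. Suppose that $f=\sum c_ip_i\in\cE$ has zero $d$-jet. The Taylor expansion to order $d$ writes $\sum c_i(0)p_i$ as a combination of the $p_i$ whose coefficients are invariant polynomials without constant term. Hence $f\in\m\cE$. Under the hypothesis of (1), applying the right inverse to $s_X-\rho a$ lets us take $f$ in \eqref{fbar} with zero $d$-jet. Then $\bar f$ also has zero $d$-jet, and $[X]\in\m\sH_b(\Phi)$.

(2) In this case $\iota_y$ induces an isomorphism $\nu\to\nu_{\phi(y)}$ for $y$ near $x$. If $X_f$ is exact near $x$, then $\iota f$ takes values in the image of $\rho$. So $f=0$ near $x$.
\end{proof}

A local deformation $\tilde\Phi$ is itself a morphism with proper domain, so Proposition \ref{stalk} applies to it.

\begin{lemma}\label{nak}
Let $(x,\lambda)\in W$. If the stalk of $\Phi_\lambda$ at the orbit of $x$ vanishes, then so does the stalk $\tilde\sH$ of $\tilde\Phi$ at the orbit of $(x,\lambda)$.
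\end{lemma}

\begin{proof}
Take a slice $V$ through $x$ and an interval $J\ni\lambda$ with $V\times J\subset W$. Let $X$ be a cocycle on $K\ltimes(V\times J)$. After shrinking $V$, its restriction to $\e=\lambda$ is a coboundary $\delta a$. Extend $a$ to a $0$-cochain $\tilde a$ on $V\times J$. Then $X-\delta\tilde a=(\e-\lambda)X'$ with $X'$ smooth, and $X'$ is a cocycle by continuity. Thus $\tilde\sH=(\e-\lambda)\tilde\sH$. Since $\tilde\sH$ is finitely generated, it vanishes by Nakayama's lemma.
\end{proof}

The next lemma is the Moser argument of \cite[Theorem 8.5]{C}. We include a proof because our domains $W$ need not be products.

\begin{lemma}\label{moser}
If the velocity $\partial_\e\tilde\Phi\in Z^1_{def}(\tilde\Phi)$ is exact, then $\tilde\Phi$ is trivial over $W$.
\end{lemma}

\begin{proof}
Write $\partial_\e\Phi_\e=\delta a_\e$ with $a$ smooth on $W$. Then $\partial_\e\phi_\e(x)=\rho\,a_\e(x)$, so $\e\mapsto a_\e(x)$ is an $A$-path. By \cite[Proposition 1.1]{CF} it integrates, on its whole interval, to a unique path $\tau_\e(x)$ in $s^{-1}(\phi(x))$ with
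\[
\tau_0(x)=1_{\phi(x)},\qquad t(\tau_\e(x))=\phi_\e(x),\qquad\partial_\e\tau_\e(x)=a_\e(x)\bullet0_{\tau_\e(x)}.
\]
The solution of this differential equation depends smoothly on $x$. Differentiate $\tau_\e(t(h))^{-1}\Phi_\e(h)\tau_\e(s(h))$ in $\e$. In the resulting product in $T\G$, each factor $a_\e$ stands next to its inverse, so the derivative is zero. Hence $\Phi_\e=\tau_\e\cdot\Phi$.
\end{proof}

\begin{proposition}\label{triv}
Let $\tilde\Phi$ be a local deformation of $\Phi$ with domain $W$.
\begin{enumerate}
\item If $H^1_{def}(\Phi_\e)=0$ for every $\e$, then $\tilde\Phi$ is trivial over $W$.
\item If $H^1_{def}(\Phi)=0$, then $\tilde\Phi$ is trivial. If also $W=N\times I$, and $B\subset N/\cH$ is open and relatively compact, then $\tilde\Phi$ is trivial over $\pi^{-1}(B)\times J$ for some open interval $J\ni0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W'\subset W$ be the set of points at whose orbit the class of $\partial_\e\tilde\Phi$ vanishes in the stalk. It is open and invariant, and the velocity is exact over it. In case (1), Lemma \ref{nak} gives $W'=W$. In case (2) it gives $W'\supset N\times\{0\}$. If $W=N\times I$, then $W'$ is the preimage of an open subset of $(N/\cH)\times I$, which contains some $\overline B\times J$ by compactness. In each case we conclude by Lemma \ref{moser}.
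\end{proof}

\begin{remark}\label{transitive}
If $\G$ is transitive, all normal spaces are zero. Proposition \ref{stalk} then gives $H^1_{def}=0$ for every morphism, and Proposition \ref{triv}(1) recovers \cite[Theorem 1.1]{C}.
\end{remark}

\section{Stability of morphisms}\label{S5}

In this section we pass from families to nearby morphisms. Fix any core $U$, and choose $\mu$ with $S\subset U$.

By a \emph{pair} we mean relatively compact open sets $B',B\subset N/\cH$ with $\overline{B'}\subset B$. Put $D=U\cap\pi^{-1}(B)$, and let $k\in\{0,\infty\}$. Give the space of bounded cocycles on $\cH_D$ the topology generated by $\|\cdot\|_D$ and the weak $C^k$ topology. We call the pair \emph{$k$-good} if, for all $X$ in some neighbourhood of $0$ in this space, the stalks of $\Exp X$ vanish over $B'$.

\begin{lemma}\label{glue}
If every pair is $k$-good, then $\Phi$ is $C^k$-stable, with core $U$.
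\end{lemma}

\begin{proof}
Choose pairs $(B_i',B_i)$ such that the $B'_i$ cover $N/\cH$ and the $B_i$ are locally finite. Choose corresponding neighbourhoods $\mathcal Z_i$ of $0$ that are convex, symmetric and contained in $\{\|X\|_{D_i}<\eta_{D_i}/2\}$.

By Proposition \ref{kappa} and Theorem \ref{chart}, there are finite $k_i\le k$ and $r_i>0$ with the following property. If $e(u)$ is a morphism on $\cH_{D_i}$ and $|j^{k_i}u|<r_i$ there, then $2\kappa(u)\in\mathcal Z_i$. The sets $\overline{\cH_{D_i}}$ form a locally finite closed family. Requiring the graph to lie in $\cT$, and the $i$-th inequality to hold over $\overline{\cH_{D_i}}$ for each $i$, therefore defines an open set $\cO\subset J^k(\cH,\G)$. It contains the jets of $\Phi$.

Let $\Psi=e(u):\cH_U\to\G$ be a morphism with jets in $\cO$. Then $\Phi_\e=\Exp(\e\kappa(u))$, for $|\e|<2$, is a deformation of $\Phi_U$ with $\Phi_1=\Psi$. All stalks of all the $\Phi_\e$ vanish. By Proposition \ref{triv}(1), $\Psi$ is equivalent to $\Phi_U$.
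\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
(a)$\Rightarrow$(b). This is Proposition \ref{triv}(2).

\smallskip
(b)$\Rightarrow$(a). By Theorem \ref{Cthm}(1), any cocycle $X$ is the initial velocity of a local deformation. Differentiating $\Phi_\e=\tau_\e\cdot\Phi$ at $0$ gives $X=\delta(\partial_\e\tau_\e|_{\e=0})$.

\smallskip
(a)$\Rightarrow$(c). We show that every pair is $\infty$-good, by placing a sequence on a smooth curve as in \cite{KM}. Suppose that $(B',B)$ is not $\infty$-good. Let $\|\cdot\|_D\le p_1\le p_2\le\cdots$ be norms defining the topology on bounded cocycles. There are cocycles $X_n$ with $p_n(X_n)<2^{-n}\eta_D/2$ such that $\Exp X_n$ has a non-zero stalk over $B'$.

Take a smooth function $\beta:\R\to[0,1]$ supported in $(-1,1)$, with $\beta(0)=1$, and put
\[
X(\e)=\sum_n\beta\big(4n^2(\e-1/n)\big)X_n .
\]
The coefficients have disjoint supports, and their derivatives of each order grow polynomially in $n$. So $X(\e)$ is a smooth family of cocycles with $X(0)=0$, $X(1/n)=X_n$ and $\|X(\e)\|_D<\eta_D/2$. Thus $\Exp X(\e)$ is a deformation of $\Phi_D$.

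The stalks of $\Phi_D$ are stalks of $\Phi$, so they vanish. By Proposition \ref{triv}(2), $\Exp X_n$ is equivalent to $\Phi$ over $U\cap\pi^{-1}(B')$ for large $n$. Its stalks over $B'$ therefore vanish, a contradiction. Lemma \ref{glue} now gives (c).

\smallskip
(c)$\Rightarrow$(a). Let $U$ and $\cO$ be as in Definition \ref{def:stable}. Fix $b\in N/\cH$, a slice $V\subset U$ through a point $x$ over $b$, and the integer $d$ of Proposition \ref{stalk}. Represent a given element of $\sH_b(\Phi)$ by a global cocycle $X$ supported over a compact subset of a relatively compact open set $B$. Put $D=U\cap\pi^{-1}(B)$.

The family $\kappa^{-1}(\e X)$ is smooth on $\cH\times\R$ and vanishes on $\cH_U\setminus\cH_D$. Since $\overline{\cH_D}$ is compact, for small $\e$ the map $\Phi_\e=\Exp(\e X)$ is a morphism on $\cH_U$ with jets in $\cO$. So each of these $\Phi_\e$ is equivalent to $\Phi_U$. We do not know that the gauge maps depend continuously on $\e$, and for this reason we pass to jets.

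The $d$-jets at $x$ of maps from $V$ form a finite-dimensional Lie groupoid $J^d_x(V,\G)\tto J^d_x(V,M)$. The smooth curve $c(\e)=j^d_x(\phi_\e|_V)$ lies in a single orbit $O$ of this groupoid. We claim that $c'(0)$ is tangent to $O$. The anchor has constant rank along $c$, so otherwise $c'(\e)\notin T_{c(\e)}O$ for all $\e$ in an open interval $J\ni0$. In a chart, the map $(z,\e)\mapsto z-c(\e)$ on $O\times J$ is then an immersion at each point $(c(\e),\e)$. These points therefore form an uncountable discrete subset of the second countable manifold $O\times J$, which is impossible.

So $c'(0)=j^d_x(s_X|_V)$ lies in the image of the anchor. The fibre at $c(0)$ of the Lie algebroid of the jet groupoid consists of the $d$-jets of sections $a$ of $\phi^*A|_V$, and the anchor sends $j^d_xa$ to $j^d_x(\rho a)$. By Proposition \ref{stalk}(1), $[X]\in\m\sH_b(\Phi)$. Thus $\sH_b(\Phi)=\m\sH_b(\Phi)$, and Nakayama's lemma gives $\sH_b(\Phi)=0$.
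\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(a)$\Rightarrow$(b). A $C^0$-stable morphism is stable, so $H^1_{def}(\Phi)=0$. Let $U$ and $\cO$ be as in Definition \ref{def:stable}, and let $x\in U$. Linearize $\cH$ around the orbit $O$ of $x$, and choose an invariant metric on its normal bundle. Let $V_r$ be the ball of radius $r$ in the fibre over $x$.

The compact sets $\overline U\cap\pi^{-1}\pi(\overline{V_r})$ decrease to $\overline U\cap O$ as $r\to0$. For small $r$ they lie in the linearized neighbourhood, together with the segments joining their points to the zero section. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty)$. Define a morphism $F_r:\cH_U\to\cH$ by
\[
F_r(h,n)=\big(h,\chi(|n|/r)\,n\big)
\]
over $\pi(V_r)$, and as the inclusion elsewhere.

As $r\to0$, $F_r$ converges uniformly to the inclusion, and differs from it only inside a fixed compact set. So the graph of $\Phi\circ F_r$ lies in $\cO$ for small $r$, and $\Phi\circ F_r$ is equivalent to $\Phi_U$. Since $F_r$ collapses $V_{r/4}$ to $x$, the map $\phi$ sends the open set $\pi^{-1}\pi(V_{r/4})$ into the orbit of $\phi(x)$. Such open sets cover $N$, which proves (b).

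\smallskip
(b)$\Rightarrow$(c). This is immediate.

\smallskip
(c)$\Rightarrow$(a). By Lemma \ref{glue} it suffices to show that each pair $(B',B)$ is $0$-good. Let $V\subset D$ be a slice through a point $x$, with group $K$. Let $P=K_{y_0}$ be a principal isotropy group of $V$, so that every isotropy group of $V$ contains a conjugate of $P$.

By Proposition \ref{stalk}(2) we have $\cE=0$. It follows that $\nu_{\phi(x)}^P=0$. Indeed, a non-zero $P$-invariant vector $w$ would give an equivariant map $ky_0\mapsto kw$ on the orbit of $y_0$. Approximating it by a polynomial map and averaging would produce a non-zero element of $\cE$.

Let $(\Psi,\psi)$ be a morphism on $\cH_D$ with graph in $\cT$, and let $y\in V^P$. Consider the linear map $T_{\psi(y)}M\oplus A_{\psi(y)}\to T_{\psi(y)}M$ given by
\[
(v,a)\longmapsto v-\int_Pdt\,\sigma_{(k,y),\Psi(k,y)}v\,dk+\rho a .
\]
Modulo the image of $\rho$, the integral is the projection onto $\nu_{\psi(y)}^P$. So the map is onto if and only if $\nu^P_{\psi(y)}=0$. It is onto for $(\Psi,y)=(\Phi,x)$, and it depends continuously on $y$ and on $\Psi$ in the uniform topology. Hence there is a smaller ball $V'\subset V$ such that $\nu_{\psi(y)}^P=0$ for all $y\in(V')^P$ and all $\Psi$ uniformly close to $\Phi$.

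Take such a $\Psi$, any $y\in V'$, and a slice $V_y\subset V'$ through $y$ for the action of $K$. For $z\in V_y$ we have $K_y\supset K_z\supset kPk^{-1}$ for some $k\in K$. Then $k^{-1}y\in(V')^P$. Transporting by the arrow $\Psi(k,k^{-1}y)$, we see that $\nu_{\psi(y)}$ has no non-zero $K_z$-invariant vector. So every $K_y$-equivariant map $V_y\to\nu_{\psi(y)}$ is zero. By Proposition \ref{stalk}, the stalks of $\Psi$ vanish over $\pi(V')$. Finitely many sets $\pi(V')$ cover $\overline{B'}$, and $\|\kappa^{-1}X\|_D\le2\|X\|_D$. The pair is therefore $0$-good.

The assertion about transitive $\G$ follows from Remark \ref{transitive}.
\end{proof}

\section{Examples}\label{S6}

In this section we show what happens for singular targets, and why the hypotheses of the main theorems are needed.

\begin{example}[No fixed finite order suffices]\label{ex:k}
Let $\cH=S^1\ltimes\C P^1$, $\G=\C^*\ltimes\C P^1$ and $\Phi_k(\lambda,z)=(\lambda^k,z^k)$, with $k\ge1$. The normal spaces vanish except at $0$ and $\infty$. At $0$ we may take $\iota$ to be the identity in Proposition \ref{stalk}. The module $\cE$ is generated by $z^k=\rho(1)$ and $iz^k=\rho(i)$, so the stalk vanishes by Lemma \ref{avg}(2). The same holds at $\infty$. Thus $\Phi_k$ is stable.

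With $\chi$ as in the last proof, the morphisms $(\lambda,z)\mapsto(\lambda^k,\chi(|z|/r)z^k)$ converge to $\Phi_k$ in the $C^{k-1}$ topology as $r\to0$. They send a disc to the orbit $\{0\}$, so they are not equivalent to $\Phi_k$.
\end{example}

\begin{example}[Staying in the orbits is not enough]
Let $\cH$ be the unit groupoid of $\R$, let $\G=\R_{>0}\ltimes\R$, and let $\phi_\e(x)=x^4+\e^2x^2$. Each curve $\e\mapsto\phi_\e(x)$ stays in one orbit. The deformation is not trivial, because $\phi_\e/\phi_0$ is unbounded near $0$ for $\e\ne0$. So the orbit criterion of \cite[Proposition 8.12]{C} requires a regularity hypothesis, and cannot replace Section \ref{S4}.
\end{example}

\begin{example}[Without properness, vanishing does not give stability]
Let $\cH=\Z\ltimes\R/\Z$ be generated by an irrational rotation $\alpha$. By Baire's theorem there is $\beta\notin\alpha\Z+\Z$ such that $0<k\alpha-m_k-\beta<2^{-k}$ for infinitely many $k>0$ and suitable $m_k\in\Z$. Let $\G=\Z\ltimes\C$ be generated by $z\mapsto e^{2\pi i(\beta+|z|^2)}z$, and let $\Phi(n,x)=(n,0)$.

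A cocycle is a smooth function $v:\R/\Z\to\C$ with $v(x+\alpha)=e^{2\pi i\beta}v(x)$. All its Fourier coefficients vanish, so $H^1_{def}(\Phi)=0$. On the other hand,
\[
\Psi_k(n,x)=\big(n,(k\alpha-m_k-\beta)^{1/2}e^{2\pi ikx}\big)
\]
defines morphisms that converge to $\Phi$ in the weak $C^\infty$ topology. None of them is equivalent to $\Phi$, since their base maps avoid the orbit $\{0\}$.
\end{example}

\begin{example}[Obstructions and failure of local path-connectedness]
Let $\cH=\Z$, and let $\G=\Z\ltimes S^1$ be generated by a diffeomorphism $f$. The morphisms with $1\mapsto(1,x)$ form an open subset of $\Mor(\cH,\G)$, homeomorphic to the fixed point set of $f$. For such a morphism $H^1_{def}=\ker(f'(x)-1)$.

An isolated fixed point with $f'(x)=1$ gives an isolated morphism with $H^1_{def}\neq0$, all of whose deformations are constant. If the fixed point set is a Cantor set, then $\Mor(\cH,\G)$ is not locally path-connected, although $N$ is a point.

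Properness alone does not give local path-connectedness in the compact-open topology either. The morphisms from the unit groupoid of $\mathbb N$ to that of $\{0,1\}$ form a Cantor set.
\end{example}

\begin{example}[Local deformations are needed]\label{ex:local}
Let $\Gamma=\bigoplus_{n\ge1}\Z/2$, with generators $\gamma_n$. Let $\G\tto\R$ be the open subgroupoid of the bundle of groups $\R\times\Gamma$ whose fibre over $x$ is generated by the $\gamma_n$ with $|x|<1/n$. Let $\cH$ be the pair groupoid of the positive integers, which is proper, and let $\Phi(n,m)=(0,\gamma_n-\gamma_m)$. Then $H^1_{def}(\Phi)=\R$.

A deformation over $N\times I$ must have the form $\Phi_\e(n,m)=(x_\e,\gamma_n-\gamma_m)$. This forces $|x_\e|<1/n$ for all $n$, so the deformation is constant. Hence Theorems \ref{A}(b) and \ref{Cthm}(1) cannot be restricted to product domains.
\end{example}

\end{document}
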